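# Sharp rates for nonparametric empirical Bayes under approximate normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deb and Ignatiadis study the Gaussian nonparametric maximum likelihood estimator (NPMLE) applied to $n$ sample means of non-Gaussian data with estimated variances. For sub-Gaussian data they bound its squared regret by $\log^5 n\,(1/n+1/J)$, where $J$ is the harmonic mean of the sample sizes. We prove the bound $C(1/n+1/J)$, which matches their lower bound. We assume only four moments, and show that fewer do not suffice. We also determine the exact Hellinger rate and expand the mean squared error with a remainder of exact order. The upper bounds extend to correlated linear measurements without a log-Sobolev inequality.

## 1. Setting and results

### 1.1 The models

Fix $M>0$, $0<v_-<v_+$ and $\mathsf m<\infty$. Let $\mathcal P$ be the set of probability measures on $[-M,M]$, and let $I=[v_-/2,2v_+]$. The parameters $\theta_1,\dots,\theta_n$ are i.i.d. from $\pi_*\in\mathcal P$. The variances $v_i\in[v_-,v_+]$ are deterministic. We use the two models of [CDI], with weaker assumptions on the errors.

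**Model I (independent measurements).** The units are independent. Unit $i$ has observations $X_{ij}=\theta_i+\sqrt{J_i}\,\varepsilon_{ij}$ for $1\le j\le J_i$, where $J_i\ge2$. Given $\theta_i$, the $\varepsilon_{ij}$ are i.i.d. with mean $0$, variance $v_i$ and fourth moment at most $\mathsf m$. Their law may depend on $i$ and $\theta_i$. Let $X_i$ be the sample mean, and let $\hat v_i$ be $\sum_j(X_{ij}-X_i)^2/(J_i(J_i-1))$ clipped to $I$. Put $N=n$ and $\lambda=\alpha=1$.

**Model II (linear measurements).** Here $X_i=\theta_i+\sqrt{v_i}\sum_{t=1}^m c_{it}\varepsilon_t$, with deterministic coefficients satisfying $\sum_t c_{it}^2=1$. The $\varepsilon_t$ are independent of each other and of the parameters. They have mean $0$ and variance $1$, and $\mathbb E|\varepsilon_t|^{4+2\alpha}\le\mathsf m$ for a fixed $\alpha\in(0,1]$. Put
$$\hat v_i=v_i,\qquad \lambda=0,\qquad N=n/\|(c_{it})\|_{\rm op}^2,\qquad J_i^{-1}=\sum_t c_{it}^4 .$$

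In both models $J^{-1}=n^{-1}\sum_iJ_i^{-1}$. In Model II, $N$ and $J$ are the effective sample sizes $n_{*,A}$ and $J_A$ of [CDI].

Let $\phi_v$ be the density of the centred normal law with variance $v$. Define
$$f_\pi(x,v)=\int\phi_v(x-\theta)\,d\pi(\theta),\qquad h_\pi(x,v)=\frac{\int\theta\,\phi_v(x-\theta)\,d\pi(\theta)}{f_\pi(x,v)},$$
and write $f_*,h_*$ when $\pi=\pi_*$. Given $\theta_i$, let $Z_i$ be normal with mean $\theta_i$ and variance $v_i$. For a function $g(\theta,x,v)$ put
$$\mathbb P_ng=\frac1n\sum_ig(\theta_i,X_i,\hat v_i),\qquad Pg=\frac1n\sum_i\mathbb E\,g(\theta_i,Z_i,v_i).$$
The working log-likelihood ratio is $\mathbb L(\pi)=\mathbb P_n\log(f_\pi/f_*)$. For an estimator $\hat\pi\in\mathcal P$, put $\hat\theta_i=h_{\hat\pi}(X_i,\hat v_i)$. We study
$$H^2(\pi)=\frac1{2n}\sum_i\int\Big(\sqrt{f_\pi(x,v_i)}-\sqrt{f_*(x,v_i)}\Big)^2dx,$$
$$R^2=\frac1n\sum_i\mathbb E(\hat\theta_i-\theta_i)^2,\qquad R_*^2=P(\theta-h_*)^2,\qquad D=\frac1n\sum_i\mathbb E\big(\hat\theta_i-h_*(X_i,v_i)\big)^2 .$$
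The regret of [CDI] is $R-R_*$.

Finally, let $\kappa_i(\theta)=\mathbb E[(X_i-\theta_i)^3\mid\theta_i=\theta]$. By Cauchy–Schwarz, $|\kappa_i|\le CJ_i^{-1/2}$. Define the skewness correction
$$\mathsf Bg=\frac1n\sum_i\mathbb E\Big[\kappa_i(\theta_i)\big(\tfrac16\partial_x^3g+\lambda\,\partial_x\partial_vg\big)(\theta_i,Z_i,v_i)\Big],\qquad B=\mathsf B\big[(\theta-h_*)^2\big].$$

Positive constants $c,C$ may change from line to line. They depend only on $M,v_\pm,\mathsf m,\alpha$, and on the order of any derivative being estimated.

### 1.2 Previous results

For Model I with sub-Gaussian errors and $\mathbb L(\hat\pi)\ge-C\log n/n$, Theorem 2.1 of [CDI] gives
$$\mathbb EH^2(\hat\pi)\lesssim\log^4n\,\Big(\frac1n+\frac1J\Big),\qquad (R-R_*)_+^2\lesssim\log^5n\,\Big(\frac1n+\frac1J\Big).$$
For Model II with i.i.d. errors satisfying a log-Sobolev inequality, their Theorem 3.1 bounds the same quantities by $(\log m)^4(1/N+1/J)$ and $(\log m)^6(1/N+1/J)$.

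For correlated, exactly Gaussian errors, Han and Zhang [HZ] introduced $N$ and proved rates $(\log n)^C/N$. Their Hellinger bound also covers unbounded priors, which we do not treat.

Sharp rates are known for i.i.d., exactly Gaussian data with a common known variance. Put
$$L_N=\frac{\log(N+16)}{\log\log(N+16)}.$$
Chen and Wu [CW] showed that the minimax squared Hellinger risk has order $L_n/n$. They also showed that the minimax excess mean squared error has order $L_n^2/n$, matching the lower bound of Polyanskiy and Wu [PW]. Hundrieser and Manole [HM] showed that the NPMLE over $\mathcal P$ attains both rates.

### 1.3 New results

**Theorem 1.** Assume Model I or Model II, and let $\eta\ge0$ be deterministic. If $\mathbb L(\hat\pi)\ge-\eta$ almost surely, then

(a) $\quad\displaystyle \mathbb EH^2(\hat\pi)\le C\Big(\frac{L_N}N+\frac1J+\eta\Big)$,

(b) $\quad\displaystyle (R-R_*)^2\le C\Big(\frac1N+\frac1J+\eta\Big)$.

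If moreover $\mathbb L(\hat\pi)\ge\sup_{\mathcal P}\mathbb L-\eta$ almost surely, then

(c) $\quad\displaystyle D+|R^2-R_*^2-B|\le C\Big(\frac{L_N^2}N+\frac1J+L_N\eta\Big)$.

**Theorem 2 (sharpness).** In Model I take $v_-<v_i=1<v_+$ and $J_i=J$. Let $\hat\pi$ maximize $\mathbb L$ over $\mathcal P$.

(i) If $\mathsf m$ is a large enough constant, then for all large $n$ and $J$ the worst cases over priors and error laws satisfy
$$\sup\mathbb EH^2(\hat\pi)\asymp\frac{L_n}n+\frac1J,\qquad \sup(R-R_*)^2\asymp\frac1n+\frac1J,$$
$$\sup D\asymp\sup|R^2-R_*^2-B|\asymp\frac{L_n^2}n+\frac1J .$$

(ii) Fix $2<p<4$ and replace the fourth moment bound by $\mathbb E|\varepsilon_{ij}|^p\le2$. For large $n=J$, the worst case of $(R-R_*)^2$ is at least $c_p\,n^{1-p/2}/\log^pn$. Hence Theorem 1(b) fails.

Theorem 1 goes beyond the previous results in three ways.

1. **Exact orders under weak tails.** For the exact NPMLE, (b) contains no logarithm. Even with the tolerance $\eta=C\log n/n$ of [CDI], both (a) and (b) give $\log n/n+1/J$ in Model I.
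2. **Sharp Gaussian rates beyond the i.i.d. Gaussian model.** The rates of [CW, HM] persist under unequal variances and under either variance estimation or dependence, with $N$ in place of $n$. Non-normality adds $1/J$ and the explicit term $B$. In Model II the bounds depend on $n$ and $m$ only through $N$ and $J$, and the errors may be discrete.
3. **A polynomial gain without skewness.** If all $\kappa_i$ vanish, $R_*\ge c$ and $\eta=0$, then (c) gives $|R-R_*|\le C(L_N^2/N+1/J)$. Up to logarithms, this is the square of the rate in [CDI, Theorem 2.1]. Appendix C.4 of [CDI] improves the dependence on $J$ under known variances and a Cramér condition, but retains the term $n^{-1/2}$.

The proof has two main new ingredients. Proposition 5 shows that projection onto the set of Gaussian mixtures is bounded in a Sobolev norm. This avoids the logarithmic loss in the general regret–Hellinger inequality, which [CW] show is unavoidable in that inequality. Lemma 6(ii) is a variance bound under dependence whose leading term involves no derivative. The use of smooth Edgeworth expansions followed by integration by parts comes from [CDI]. Polynomial approximation of likelihood ratios is used in [CW].

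## 2. Likelihood ratios of Gaussian mixtures

Primes denote derivatives in $x$, and $G$ denotes a standard normal variable. Let $\mathcal H$ be the Hilbert space of arrays $y=(y_i(x))_{i\le n}$ with inner product
$$\langle y,z\rangle=\frac1n\sum_i\mathbb E\,y_i(Z_i)z_i(Z_i).$$
We identify a function $y(x,v)$ with the array $(y(\cdot,v_i))_i$. Put $\|y\|_1^2=\|y\|^2+\langle vy',y'\rangle$.

Let $s=f_*'/f_*=(h_*-x)/v$. The adjoint of $\partial_x$ is $\partial^*y=-y'-sy$. All functions that we integrate by parts grow at most exponentially, so there are no boundary terms.

The posterior is an exponential family with natural parameter $(x/v,-1/(2v))$ and bounded sufficient statistic $(\theta,\theta^2)$. Therefore
$$|\partial_x^a\partial_v^bh_\pi|\le C(1+|x|)^b. \tag{1}$$
For the same reason, every $x$-derivative of the posterior mean of a function bounded by $1$ is bounded by a constant.

Let $I'=[v_-/4,4v_+]$. Write $g\prec t$ if every partial derivative of $g(x,v)$, including $g$ itself, is bounded on $\mathbb R\times I'$ by $Ct\exp(C|x|^{8/5})$. We use the same notation for $g_0+\theta g_1$ when $g_0,g_1\prec t$. For functions of $(x,v)$, the bounds $g\prec t$ and $\tilde g\prec\tilde t$ imply $g\tilde g\prec t\tilde t$ and $\|g\|_1\le Ct$. In general $g\prec t$ implies $|Pg|\le Ct$ and $|\mathsf Bg|\le CtJ^{-1/2}$.

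The function $f_\pi/\phi_v=\int e^{\theta x/v-\theta^2/(2v)}d\pi$, its reciprocal, and their derivatives are bounded by $Ce^{C|x|}$. Hence every ratio of two mixture densities is $\prec1$.

Put
$$u_\pi=f_\pi/f_*-1,\qquad \ell_\pi=\log(1+u_\pi),\qquad \Delta_\pi=h_\pi-h_*=v\ell_\pi',\qquad r=\|u_\pi\|.$$
Then $r\le C$ and $|\ell_\pi|\le C(1+|x|)$.

Let $Q_k(x,v)=\mathbb E(x+\mathrm i\sqrt v\,G)^k$ be the Hermite polynomials. Their generating function gives
$$u_\pi=\sum_{k\ge1}\mu_ke_k,\qquad \mu_k=\int\theta^k\,d(\pi-\pi_*),\qquad e_k=\frac{\phi_vQ_k}{k!\,v^kf_*}=\frac{(-1)^k\phi_v^{(k)}}{k!\,f_*}.$$
Write $u_{\le K}$ and $u_{>K}$ for the two parts of this series. Let $V_K=\operatorname{span}(e_1,\dots,e_K)$, with $V_0=\{0\}$.

We have $|Q_k|\le(|x|+\sqrt{vk})^k$, $Q_k'=kQ_{k-1}$ and $\partial_vQ_k=-\frac12Q_k''$. Consequently
$$|\partial_x^a\partial_v^be_k|\le C^ke^{C|x|}\frac{(|x|+\sqrt k)^k}{k!},\qquad \|e_k\|_1\le\frac{C^k}{\sqrt{k!}},\qquad \int Q_k^2f_\pi\,dx\le C^kk!. \tag{2}$$
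Hermite orthogonality gives $\langle Q_j,e_k\rangle=\mathbf 1\{j=k\}$. So the coefficients of $y=\sum a_ke_k$ are determined by $y\in\mathcal H$, and
$$|a_k|\le C^k\sqrt{k!}\,\|y\|. \tag{3}$$

**Lemma 3.** Uniformly in $\pi\in\mathcal P$, we have $2H^2(\pi)\le r^2\le CH^2(\pi)$ and
$$u_\pi,\ell_\pi\prec r^{3/4},\qquad \ell_\pi-u_\pi\prec r^{3/2},\qquad u_{>K}\prec(K!)^{-3/8}, \tag{4}$$
$$P\ell_\pi\le-cr^2,\qquad |P\ell_\pi+r^2/2|\le Cr^{9/4}. \tag{5}$$
Moreover,
$$u_\pi,\ell_\pi\prec r+R_*^2. \tag{6}$$

The equivalence of $r$ and $H$ is due to Jia, Polyanskiy and Wu [JPW]. It also follows from the argument below.

*Proof.* Write $u,\ell,H$ for $u_\pi,\ell_\pi,H(\pi)$. For $a\ge0$,
$$\sum_k\frac{a^k}{(k!)^{5/8}}=\sum_k2^{-k}\Big(\frac{(2a)^{8k/5}}{k!}\Big)^{5/8}\le2\exp\big((2a)^{8/5}\big).$$
Together with (2), this shows that
$$|a_k|\le t\,C^k(k!)^{3/8}\ \text{ for all }k\quad\Longrightarrow\quad\sum_ka_ke_k\prec t. \tag{7}$$

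Since $\mu_k=\int Q_k(f_\pi-f_*)\,dx$ at each $v_i$, Cauchy–Schwarz and (2) give $|\mu_k|\le C^k\sqrt{k!}\,H$. Also $|\mu_k|\le2M^k$. The second bound and (7) give the estimate for $u_{>K}$. The geometric mean of the two bounds, with weights $3/4$ and $1/4$, gives $u\prec H^{3/4}$.

Now $2H^2=P(\sqrt{1+u}-1)^2\le r^2$, while
$$r^2\le P[u^2\mathbf 1\{u\le1\}]+Pu^4\le CH^2+CH^3 .$$
Thus $r\asymp H$ and $u\prec r^{3/4}$.

For $0\le t\le1$, the function $(1+tu)^{-1}$ is a ratio of mixture densities, so it is $\prec1$. We have
$$\ell=u\int_0^1\frac{dt}{1+tu},\qquad \ell-u=-u^2\int_0^1\frac{t\,dt}{1+tu},\qquad \ell-u+\frac{u^2}2=u^3\int_0^1\frac{t^2\,dt}{1+tu}.$$
These identities give the rest of (4). Since $Pu=0$, they also give the second part of (5). The first part of (5) follows from $P\ell\le-2H^2$.

For (6), let $\bar\theta$ and $\tau^2$ be the mean and variance of $\pi_*$. By (3),
$$\int(\theta-\bar\theta)^2d\pi=\tau^2+\mu_2-2\bar\theta\mu_1\le\tau^2+Cr.$$
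Expanding $\theta^k$ to first order at $\bar\theta$ therefore gives $|\mu_k|\le C^k(r+\tau^2)$. For $|x|\le1$ the posterior has density at least $c$ with respect to $\pi_*$, so its variance is at least $c\tau^2$. Since $\Pr(|Z_i|\le1)\ge c$, we get $\tau^2\le CR_*^2$. Now apply (7) and the identity for $\ell$. ∎

## 3. A Sobolev bound for projection onto mixtures

Define an operator $\mathcal N$ on $\bigcup_KV_K$ by $\mathcal Ne_k=ke_k$. Differentiating $v\phi_v'+x\phi_v=0$ shows that $p=\phi_v^{(k)}$ satisfies $-(vp'+xp)'=kp$. Substituting $p=yf_*$ gives
$$\mathcal Ny=\partial^*(vy'+h_*y). \tag{8}$$
Since $\|\partial^*y\|^2=\|y'\|^2-\langle s'y,y\rangle$ and $s',h_*,h_*'$ are bounded,
$$\|\partial^*(h_*y)\|\le C\|y\|_1. \tag{9}$$

Let $P_K$ be the orthogonal projection onto $V_K$. Throughout this section, $b$ is an array of $C^1$ functions which, with their derivatives, grow at most exponentially. Put $\bar b=\lim_KP_Kb$.

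**Lemma 4.** If $0\le K<K'$, $y\in V_{K'}$ and $y\perp V_K$, then
$$c(K+1)\|y\|^2\le\|y\|_1^2\le CK'\|y\|^2. \tag{10}$$
Moreover,
$$\|P_Kb\|_1\le C\|b\|_1,\qquad \|\bar b-P_Kb\|\le C\|b\|_1/\sqrt{K+1}. \tag{11}$$

The upper bound in (10) is a Bernstein inequality of the kind proved in [CW]. We obtain both bounds from the Dirichlet quotient argument used for backward uniqueness [BT].

*Proof.* Let $\Pi$ be the orthogonal projection onto $U=V_{K'}\ominus V_K$. By (8) and (9), the restriction of $\Pi\mathcal N$ to $U$ equals $\mathcal S+\mathcal R$. Here $\mathcal S$ is symmetric, $\langle\mathcal Sy,y\rangle=\|y\|_1^2$, and $\|\mathcal Ry\|\le C\|y\|_1$.

Take $0\ne y\in U$ and put $y_t=\Pi e^{-t\mathcal N}y$ for $t\in\mathbb R$. Since $\mathcal N$ preserves $V_K$, we have $\dot y_t=-(\mathcal S+\mathcal R)y_t$. In particular $y_t\ne0$. The quotient $F(t)=\|y_t\|_1^2/\|y_t\|^2\ge1$ satisfies
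$$\tfrac12\|y_t\|^2\dot F=-\|(\mathcal S-F)y_t\|^2-\langle(\mathcal S-F)y_t,\mathcal Ry_t\rangle\le\tfrac14\|\mathcal Ry_t\|^2 .$$
Thus $\dot F\le CF$. The differential equation also gives
$$F/2-C\le-\frac d{dt}\log\|y_t\|\le CF.$$

By (2) and (3), $\|y_t\|\le\|y\|\sum_{K<k\le K'}(Ce^{-t})^k$. For a large constant $t=t_0$ this is at most $e^{-(K+1)}\|y\|$. Hence
$$K+1\le C\int_0^{t_0}F\le CF(0).$$
For $t=-1$ the same bound is at most $C^{K'}\|y\|$. Hence $cF(0)\le\int_{-1}^0F\le CK'$. This proves (10).

Now let $y=P_Kb$. Since $\mathcal Ny\in V_K$, we have $\langle\mathcal Ny,y\rangle=\langle\mathcal Ny,b\rangle$. By (8),
$$\langle vy',y'\rangle=\langle vy'+h_*y,b'\rangle-\langle h_*y,y'\rangle .$$
As $\|y\|\le\|b\|$, this gives $\|y\|_1^2\le C\|y\|_1\|b\|_1$, which is the first part of (11). For the second part, apply the lower bound in (10) to $P_{K'}b-P_Kb$ and let $K'\to\infty$. ∎

The set $\mathcal K=\{u_\pi:\pi\in\mathcal P\}$ is convex and contains $0$. It is compact in $\mathcal H$, because by (2) the map $\pi\mapsto u_\pi$ is continuous for weak convergence.

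**Proposition 5.** The point $u$ of $\mathcal K$ nearest to $b$ in $\mathcal H$ satisfies $\|u\|_1\le C\|b\|_1$.

*Proof.* Write $u=u_\pi$, $\epsilon=\|b\|_1$ and $z=\bar b-u$. Optimality gives $\langle z,\tilde u-u\rangle\le0$ for all $\tilde u\in\mathcal K$. Taking $\tilde u=0$ gives $\langle z,u\rangle\ge0$, and hence $\|u\|,\|z\|\le\epsilon$.

For every $K\ge1$ we have $u_{\le K}-P_Kb=-P_K(z+u_{>K})$. Lemma 4 therefore gives
$$\|u\|_1\le C\epsilon+C\sqrt K\,\big(\|z\|+\|u_{>K}\|_1\big). \tag{12}$$

Consider the entire function
$$\Gamma(\theta)=\langle z,u_{\delta_\theta}-u\rangle=\gamma_0+\sum_{k\ge1}\gamma_k\theta^k,\qquad \gamma_k=\langle z,e_k\rangle,\qquad |\gamma_k|\le\frac{\epsilon\,C^k}{\sqrt{k!}}\quad(k\ge1).$$
It is nonpositive on $[-M,M]$ and $\int\Gamma\,d\pi=0$. So it vanishes on the support of $\pi$.

If that support is infinite, then $\Gamma\equiv0$, so $z=0$. Letting $K\to\infty$ in (12) and using (4) proves the claim. Suppose now that $\pi$ has exactly $q$ atoms.

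*Step 1: $\|z\|\le C\epsilon/\sqrt q$.* The coefficient bounds give $\sup_{[-M,M]}|\Gamma^{(q)}|/q!\le\epsilon C^q/\sqrt{q!}$. For $1\le k<q$, Rolle's theorem gives $q-k$ distinct zeros of $\Gamma^{(k)}$ in $[-M,M]$. The interpolation remainder formula, evaluated at $0$, then yields
$$|\gamma_k|\le\binom qkM^{q-k}\sup_{[-M,M]}\frac{|\Gamma^{(q)}|}{q!}\le\frac{\epsilon\,C^q}{\sqrt{q!}} .$$
Let $K_0=\lfloor q/2\rfloor$. By (3),
$$|\langle z,P_{K_0}b\rangle|\le\epsilon^2C^q\sqrt{K_0!/q!}\le C\epsilon^2/q.$$
Using $\langle z,u\rangle\ge0$ and (11),
$$\|z\|^2\le\langle z,\bar b\rangle\le C\epsilon^2/q+C\|z\|\,\epsilon/\sqrt q .$$
This proves Step 1.

*Step 2: $\|u_{>4q}\|_1\le C\epsilon/q$.* List each atom twice as $t_1,\dots,t_{2q}$, and put $p_l(\theta)=\prod_{j\le l}(\theta-t_j)$. For $k>4q$, Newton's interpolation formula gives
$$\theta^k=\sum_{l<2q}a_lp_l(\theta)+a_{2q}(\theta)\,p_{2q}(\theta).$$
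The coefficients are divided differences of $\theta^k$, so on $[-M,M]$ they satisfy $|a_l|\le\binom klM^{k-l}\le C^k$.

The polynomial $p_{2q}$ is nonnegative and vanishes on the support of $\pi$. Therefore
$$\Big|\int a_{2q}\,p_{2q}\,d(\pi-\pi_*)\Big|\le C^k\int p_{2q}\,d\pi_*=C^k\Big|\int p_{2q}\,d(\pi-\pi_*)\Big|.$$
By (3), $|\int p_l\,d(\pi-\pi_*)|\le\epsilon C^q\sqrt{(2q)!}$ for all $l\le2q$. Hence $|\mu_k|\le\epsilon C^k\sqrt{(2q)!}$ for $k>4q$. Now (2) gives
$$\|u_{>4q}\|_1\le\epsilon\sum_{k>4q}\frac{C^k}{\sqrt{\lceil k/2\rceil!}}\le\frac{C\epsilon}q .$$

Taking $K=4q$ in (12) completes the proof. ∎

## 4. Bias and variance of smooth averages

For $g(\theta,x,v)$ on $[-M,M]\times\mathbb R\times I$, put
$$|g|_*=\max_{a\le6,\ b\le2}\ \sup\ (1+|x|)^{-b}\,|\partial_x^a\partial_v^bg|.$$

**Lemma 6.** In both models:

(i) $|\mathbb E\mathbb P_ng-Pg-\mathsf Bg|\le C|g|_*/J$.

(ii) $\operatorname{Var}(\mathbb P_ng)\le CN^{-1}\big(Pg^2+J^{-\alpha/2}|g|_*^2\big)$.

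(iii) $\mathbb E[(1+X_i^2)(\hat v_i-v_i)^2]\le C/J_i$.

(iv) $\mathbb E\mathbb P_n[|x|\mathbf 1\{|x|>T\}]\le C(e^{-cT^2}+T^{-3}/J)$ for $T\ge2M+1$.

*Proof.* Normalize $|g|_*=1$. For (i), (iii) and (iv), fix $i$, condition on $\theta_i=\theta$, and write $v=v_i$. Then $S=X_i-\theta=\sum_jY_j$ is a sum of independent centred variables with $\sum\mathbb EY_j^2=v$ and $\sum\mathbb EY_j^4\le C/J_i$. In particular $\sum\mathbb E|Y_j|^3\le CJ_i^{-1/2}$ and $\mathbb ES^4\le C$.

**Part (iv).** The Fuk–Nagaev inequality [N] states that
$$\Pr(|S|>t)\le Ct^{-4}\sum_j\mathbb EY_j^4+2e^{-ct^2/v}.$$
Integrating it and averaging over $i$ gives (iv).

**Part (iii).** Only Model I needs proof. Put $U=\sum_j(Y_j^2-v/J_i)$. The error of the unclipped variance estimate is
$$A=U+\frac{U+v-S^2}{J_i-1}.$$
So $\mathbb EU^2$ and $\mathbb EA^2$ are at most $C/J_i$. We claim that
$$\mathbb E\big[(1+S^2)\min(A^2,1)\big]\le C/J_i. \tag{13}$$

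Let $U_j$ be $Y_j^2\mathbf 1\{|Y_j|\le1\}$ minus its mean, and let $\tilde U=\sum_j U_j$. If all $|Y_j|\le1$, then $|U-\tilde U|\le C/J_i$. Hence
$$\min(A^2,1)\le C\Big(\tilde U^2+\sum_j\mathbf 1\{|Y_j|>1\}+\frac{1+S^2}{J_i}\Big).$$
We have $|U_j|\le1$ and $\mathbb EU_j^2\le\mathbb EY_j^4$, so $\mathbb E\tilde U^2\le C/J_i$. Independence and Cauchy–Schwarz give
$$\mathbb ES^2\tilde U^2\le\sum_j\mathbb EY_j^2U_j^2+3v\sum_j\mathbb EU_j^2\le C/J_i,$$
$$\mathbb E\big[(1+S^2)\mathbf 1\{|Y_j|>1\}\big]\le\mathbb E\big[(1+v+Y_j^2)\mathbf 1\{|Y_j|>1\}\big]\le C\,\mathbb EY_j^4 .$$
This proves (13). Part (iii) follows because $|\hat v_i-v|\le\min(|A|,C)$.

**Part (i).** We use Lindeberg's replacement method. Let $\tilde S$ be obtained from $S$ by replacing some summands with independent centred Gaussians of the same variances and deleting at most one summand. If $|\psi''(x)|+|\psi'''(x)|\le C(1+|x|)$, then
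$$|\mathbb E\psi(\tilde S)-\mathbb E\psi(\sqrt vG)|\le CJ_i^{-1/2}. \tag{14}$$
Indeed, by Taylor's formula each further replacement costs at most $C(\mathbb E|Y_j|^3+\mathbb EY_j^4)$. Restoring a deleted summand as a Gaussian costs at most $C\mathbb EY_j^2\le CJ_i^{-1/2}$.

Let $\varphi(x)=g(\theta,\theta+x,v)$. Replace the summands one at a time and expand to third order. The $j$th replacement contributes
$$\tfrac16\,\mathbb EY_j^3\;\mathbb E\varphi'''(\tilde S_j)+O(\mathbb EY_j^4),$$
where $\tilde S_j$ has the form just described. Applying (14) to $\varphi'''$ gives
$$\mathbb E\varphi(S)=\mathbb E\varphi(\sqrt vG)+\tfrac16\kappa_i(\theta)\,\mathbb E\varphi'''(\sqrt vG)+O(1/J_i). \tag{15}$$
This proves (i) in Model II.

In Model I, let $\psi(x)=\partial_vg(\theta,\theta+x,v)$. Taylor's formula in $v$ and (13) give
$$\mathbb Eg(\theta,X_i,\hat v_i)=\mathbb E\varphi(S)+\mathbb E[(\hat v_i-v)\psi(S)]+O(1/J_i).$$
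We have $|\hat v_i-v-A|\le|A|\mathbf 1\{|A|>v_-/2\}$. By Cauchy–Schwarz and (13), replacing $\hat v_i-v$ by $A$ costs $O(1/J_i)$. By the formula for $A$, replacing $A$ by $U$ also costs $O(1/J_i)$.

Put $S_{-j}=S-Y_j$. Then
$$|\psi(S)-\psi(S_{-j})-Y_j\psi'(S_{-j})|\le C(1+|S_{-j}|)Y_j^2 .$$
For $|Y_j|\le1$ this is Taylor's formula. For $|Y_j|>1$ it follows from the linear growth of $\psi$ and $\psi'$. Multiply by $Y_j^2-v/J_i$, take expectations, sum over $j$, and apply (14) to $\psi'$. This gives
$$\mathbb E[U\psi(S)]=\sum_j\mathbb EY_j^3\,\mathbb E\psi'(S_{-j})+O(1/J_i)=\kappa_i(\theta)\,\mathbb E\psi'(\sqrt vG)+O(1/J_i).$$
Together with (15), this proves (i).

**Part (ii).** Applying (i) to $g^2$ gives $\mathbb E\mathbb P_ng^2\le Pg^2+CJ^{-1/2}$. In Model I the units are independent, so this proves (ii).

In Model II, $\mathbb E[\mathbb P_ng\mid\theta_1,\dots,\theta_n]$ is an average of independent terms. Its variance is at most $n^{-1}\mathbb E\mathbb P_ng^2$, which is acceptable since $N\le n$. It remains to bound the conditional variance.

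Condition on all the $\theta_i$ and put
$$S_i=\sum_tc_{it}\varepsilon_t,\quad \varphi_i(x)=g(\theta_i,\theta_i+\sqrt{v_i}\,x,v_i),\quad \beta_i=\big(\mathbb E\varphi_i(G)^2\big)^{1/2}+J_i^{-\alpha/4},\quad \rho=\frac nN .$$
Since $n^{-1}\sum_i J_i^{-\alpha/2}\le J^{-\alpha/2}$, it suffices to prove
$$\operatorname{Var}\sum_i\varphi_i(S_i)\le C\rho\sum_i\beta_i^2. \tag{16}$$

We use the inequalities
$$\sum_t\Big|\sum_ic_{it}a_i\Big|^2\le\rho\sum_i|a_i|^2,\qquad \sum_t\Big(\sum_ic_{it}^2a_i\Big)^2\le\rho\sum_ia_i^2. \tag{17}$$
The first holds for vectors $a_i$ in any Hilbert space. The second follows from Cauchy–Schwarz, because $\sum_ic_{it}^2\le\rho$ and $\sum_tc_{it}^2\le1$. Both remain true if a column is deleted.

Let $\mathbb E_t$ integrate out $\varepsilon_t$, and put $\nabla_t=1-\mathbb E_t$. For $\psi$ with bounded second derivative, Taylor's formula gives
$$\nabla_t\psi(S_i)=c_{it}\,\varepsilon_t\,\mathbb E_t\psi'(S_i)+r_{it}, \tag{18}$$
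$$r_{it}=c_{it}^2\int_0^1\Big\{(1-w)y^2\psi''(x+wc_{it}y)-\tilde{\mathbb E}\big[((1-w)\tilde\varepsilon^2+y\tilde\varepsilon)\,\psi''(x+wc_{it}\tilde\varepsilon)\big]\Big\}dw .$$
Here $x=S_i-c_{it}\varepsilon_t$, $y=\varepsilon_t$, and $\tilde{\mathbb E}$ integrates an independent copy $\tilde\varepsilon$ of $\varepsilon_t$.

*A crude bound.* The Efron–Stein inequality [ES] states that $\operatorname{Var}F\le\sum_t\mathbb E(\nabla_tF)^2$. With (17) and (18) it gives
$$\|\psi_i'\|_\infty,\|\psi_i''\|_\infty\le a_i\quad\Longrightarrow\quad\operatorname{Var}\sum_i\psi_i(S_i)\le C\rho\sum_ia_i^2. \tag{19}$$
This too holds with a column deleted.

*The remainders.* From now on $r_{it}$ is the remainder for $\psi=\varphi_i$. Condition on $\varepsilon_t=y$. The first two $x$-derivatives of $r_{it}$ are bounded by $Cc_{it}^2(1+y^2)$. By (19), the conditional variance of $\sum_ir_{it}$ is at most $C\rho(1+y^2)^2\sum_ic_{it}^4$.

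For the conditional mean, note that $\mathbb E\varphi_i''(G)=\mathbb E[(G^2-1)\varphi_i(G)]$ and $|c_{it}|\le J_i^{-1/4}$. The function $\varphi_i''$ is bounded and Lipschitz, hence $\alpha$-Hölder. So (14) gives, for every real $z$,
$$\big|\mathbb E\varphi_i''(S_i-c_{it}\varepsilon_t+c_{it}z)\big|\le C\beta_i(1+|z|)^\alpha .$$
The conditional mean of $r_{it}$ is therefore at most $Cc_{it}^2\beta_i(1+|y|)^{2+\alpha}$ in absolute value. Now integrate over $y$ using the $4+2\alpha$ moments, sum over $t$, and apply (17):
$$\sum_t\mathbb E\Big(\sum_ir_{it}\Big)^2\le C\rho\sum_i\big(J_i^{-1}+\beta_i^2\big)\le C\rho\sum_i\beta_i^2. \tag{20}$$

*The leading term.* Let $F=\sum_{E\subset\{1,\dots,m\}}F_E$ be the Hoeffding decomposition of a square-integrable function of the errors. Define a Hilbert norm by
$$[F]^2=\sum_E\frac{\mathbb EF_E^2}{1+|E|}\le\mathbb EF^2 .$$
The operator $\nabla_t$ keeps exactly the terms with $t\in E$. Hence
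$$\tfrac12\operatorname{Var}F\le\sum_t[\nabla_tF]^2\le\operatorname{Var}F,\qquad [\mathbb E_tF]\le[F].$$
If $F$ does not depend on $\varepsilon_t$, multiplying by $\varepsilon_t$ adds $t$ to every index set. Hence $\frac12[F]^2\le[\varepsilon_tF]^2\le[F]^2$ for such $F$.

These facts, with (17), (18) and (20), give
$$\operatorname{Var}\sum_i\varphi_i(S_i)\le4\rho\sum_i[\varphi_i'(S_i)]^2+C\rho\sum_i\beta_i^2 .$$

Finally we use (18) in the opposite direction for a single $i$. We have $\sum_tc_{it}^2=1$, $\mathbb E(\nabla_t\varphi_i'(S_i))^2\le Cc_{it}^2$ and $\mathbb Er_{it}^2\le Cc_{it}^4$. Therefore
$$[\varphi_i'(S_i)]^2\le2\sum_tc_{it}^2[\mathbb E_t\varphi_i'(S_i)]^2+\frac C{J_i}\le4\sum_t[\nabla_t\varphi_i(S_i)-r_{it}]^2+\frac C{J_i}\le8\operatorname{Var}\varphi_i(S_i)+\frac C{J_i}.$$
By (14) applied to $\varphi_i^2$, the right side is at most $C\beta_i^2$. This proves (16). ∎

## 5. A uniform expansion of the likelihood

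Put
$$\delta^2=\frac1N+\frac1J+\eta .$$
The left sides in Theorem 1 are bounded by constants, so we may assume that $\delta$ is smaller than a suitable constant.

Let $\Lambda=\log(1/\delta)$ and $T=\sqrt{\Lambda\log\Lambda}$. Let $d$ be the least integer with $(d!)^{3/8}\ge\delta^{-4}$. Then $d\asymp\Lambda/\log\Lambda$, $d\le CL_N$, and $u_{>d}\prec\delta^4$. By (10), for all $u,\tilde u\in\mathcal K$,
$$\|u-\tilde u\|_1^2\le Cd\,\|u-\tilde u\|^2+C\delta^2. \tag{21}$$

**Lemma 7.** There are deterministic arrays $b,\tilde b$, admissible in Section 3, with $\|b\|_1,\|\tilde b\|_1\le C\delta$. There are also random $\xi,W\ge0$ and $\zeta,\tilde\zeta\in V_d$ with
$$\mathbb E\xi^2\le\frac CN,\qquad \mathbb EW\le\frac{C\delta^2}d,\qquad \mathbb E\|\zeta\|^2\le\frac{Cd}N,\qquad \mathbb E\|\tilde\zeta\|^2\le\frac{Cd^2}N,$$
for which the following inequalities hold pathwise.

First, uniformly over any family with $g\prec t$ and $|g|\le C(1+|x|)$,
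$$|\mathbb P_ng-Pg|\le C\{t(\delta+\xi)+W\}. \tag{22}$$
Second, for all $\pi\in\mathcal P$, with $\mathcal E(r)=r^{3/4}\delta^{7/4}+r^{3/2}(\delta+\xi)+W$,
$$|\mathbb L(\pi)-P\ell_\pi-\langle b+\zeta,u_\pi\rangle|\le C\mathcal E(r), \tag{23}$$
$$|\mathbb P_n[(\theta-h_*)\Delta_\pi]-\langle\tilde b+\tilde\zeta,u_\pi\rangle|\le C\mathcal E(r). \tag{24}$$

*Proof.* **Truncation.** Let $\chi(x)\in[0,1]$ be smooth, equal to $1$ on $[-T,T]$ and to $0$ outside $[-T-1,T+1]$, with derivatives bounded by constants. Put
$$\mathbb Gg=\mathbb P_n(\chi g)-\mathbb E\mathbb P_n(\chi g),\qquad W_0=\mathbb P_n[|x|\mathbf 1\{|x|>T\}].$$
Since $e^{-cT^2}\le C\delta^3$ and $T^3\ge cd$, Lemma 6(iv) gives $\mathbb EW_0\le C\delta^2/d$.

Let $g\prec t$. Since $T^{8/5}=o(\Lambda)$, we have $|\chi g|_*\le Ct\delta^{-1/4}$. Gaussian tails give
$$|P[(1-\chi)g]|+|\mathsf B[(1-\chi)g]|\le Ct\delta^2.$$
If also $|g|\le C(1+|x|)$, Lemma 6(i) applied to $\chi g$ yields
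$$\mathbb P_ng=Pg+\mathsf Bg+\mathbb Gg+O(t\delta^{7/4}+W_0). \tag{25}$$

**Uniform fluctuations.** We construct $\xi$ such that
$$g\prec t\quad\Longrightarrow\quad|\mathbb Gg|\le Ct\,\xi. \tag{26}$$
Choose the following smooth functions:

- $\psi$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(x-j)=1$;
- $\tilde\psi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$;
- $\sigma$, supported in the interior of $I'$ and equal to $1$ on $I$.

Put $E_{j,\omega}(x,v)=\tilde\psi(x-j)e^{\mathrm i\omega\cdot(x,v)}$. For $g(x,v)\prec t$, apply Fourier inversion to each $\psi(x-j)\sigma(v)g$. On $\mathbb R\times I$ this gives
$$\chi g=\sum_{|j|\le T+2}\int_{\mathbb R^2}a_j(\omega)\,\chi E_{j,\omega}\,d\omega,\qquad |a_j(\omega)|\le Ct\,e^{|j|^{9/5}}(1+|\omega|)^{-11}.$$
Thus (26) holds, also for functions $g_0+\theta g_1$, with
$$\xi=\sum_{k=0,1}\ \sum_{|j|\le T+2}e^{|j|^{9/5}}\int_{\mathbb R^2}\frac{|\mathbb G(\theta^kE_{j,\omega})|}{(1+|\omega|)^{11}}\,d\omega .$$
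Lemma 6(ii), applied to real and imaginary parts, gives
$$\big(\mathbb E|\mathbb G(\theta^kE_{j,\omega})|^2\big)^{1/2}\le CN^{-1/2}\big(e^{-cj^2}+\delta^{\alpha/2}\big)(1+|\omega|)^8 .$$
Since $T^{9/5}=o(\Lambda)$, Minkowski's inequality gives $\mathbb E\xi^2\le C/N$. Now (25) and (26) imply (22).

**Linear fluctuations.** For $k\le d$, the inequality $a^k/\sqrt{k!}\le e^{a^2/2}$ gives
$$\frac{(T+1)^k}{\sqrt{k!}}\le(\log\Lambda)^d\exp\Big(\frac{(T+1)^2}{2\log^2\Lambda}\Big)=e^{o(\Lambda)} .$$
Also $C^de^{CT}=e^{o(\Lambda)}$. By (2) and (3), each fixed derivative of $y\in V_d$ is therefore at most $e^{o(\Lambda)}\|y\|$ on $|x|\le T+1$.

Write $\mathcal Ty=(\theta-h_*)vy'$. Since $J^{-\alpha/2}\le\delta^\alpha$, Lemma 6(ii) and (10) give, for $y\in V_d$,
$$\mathbb E(\mathbb Gy)^2\le\frac CN\|y\|^2,\qquad \mathbb E(\mathbb G\mathcal Ty)^2\le\frac CN\|y\|_1^2\le\frac{Cd}N\|y\|^2 .$$
Take an orthonormal basis $y_1,\dots,y_d$ of $V_d$ and put
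$$\zeta=\sum_j(\mathbb Gy_j)\,y_j,\qquad \tilde\zeta=\sum_j(\mathbb G\mathcal Ty_j)\,y_j,\qquad W=W_0+\delta^4(\xi+\|\zeta\|+\|\tilde\zeta\|).$$
These have the stated moments. Since $u_{>d}\prec\delta^4$, (26) gives
$$\mathbb Gu_\pi=\langle\zeta,u_\pi\rangle+O(W),\qquad \mathbb G\mathcal Tu_\pi=\langle\tilde\zeta,u_\pi\rangle+O(W). \tag{27}$$

**Linear bias.** The heat equation gives $\partial_vu_\pi=\frac12u_\pi''+su_\pi'$. Hence $\mathsf Bu_\pi$ and $\mathsf B\mathcal Tu_\pi$ are finite sums of terms
$$\frac1n\sum_i\mathbb E\big[\kappa_i(\theta_i)\,\theta_i^k\,(p\,\partial_x^au_\pi)(Z_i,v_i)\big],\qquad k\in\{0,1\}.$$
Here $p$ does not depend on $\pi$. By (1), $p$ and its $x$-derivatives grow at most polynomially.

Let $w_i(x)=\mathbb E[\kappa_i(\theta_i)\theta_i^k\mid Z_i=x]$. This function and its derivatives are bounded by $CJ_i^{-1/2}$. The displayed term equals $\langle(\partial^*)^a(pw),u_\pi\rangle$. Summing the terms gives
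$$\mathsf Bu_\pi=\langle b,u_\pi\rangle,\qquad \mathsf B\mathcal Tu_\pi=\langle\tilde b,u_\pi\rangle. \tag{28}$$
The functions $b_i,\tilde b_i$ and their derivatives are bounded by $CJ_i^{-1/2}(1+|x|)^C$. Hence $\|b\|_1,\|\tilde b\|_1\le CJ^{-1/2}$.

**Conclusion.** Apply (25) to $\ell_\pi\prec r^{3/4}$. Since $\ell_\pi-u_\pi\prec r^{3/2}$, replacing $\ell_\pi$ by $u_\pi$ inside $\mathsf B$ and $\mathbb G$ costs at most $Cr^{3/2}(\delta+\xi)$. Then (27) and (28) give (23).

The same argument applies to $(\theta-h_*)\Delta_\pi=\mathcal T\ell_\pi$. Its $P$-mean is zero because $h_*(Z_i,v_i)=\mathbb E[\theta_i\mid Z_i]$. This gives (24). ∎

## 6. Proof of Theorem 1

Write $\hat u=u_{\hat\pi}$ and $\hat r=\|\hat u\|$. Put $\Omega=\|\zeta\|^2+\xi^2+W$, so that
$$\mathbb E\Omega\le C(d/N+\delta^2/d). \tag{29}$$

### Part (a)

Combine $\mathbb L(\hat\pi)\ge-\eta$ with (5) and (23). Since $\hat r\le C$ and $\delta\le1$,
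$$c\hat r^2\le\eta+C\hat r(\delta+\|\zeta\|+\xi)+C\hat r^{3/4}\delta^{5/4}+CW .$$
Young's inequality gives
$$\hat r^2\le C(\delta^2+\Omega). \tag{30}$$
Taking expectations and using $2H^2\le r^2$ and $d\le CL_N$ proves (a).

### Reduction of the risks to $\|\hat u\|_1$

By (4), $\Delta_\pi^2\prec r$ and $P\Delta_\pi^2\le C(\|u_\pi\|_1^2+r^3)\le C\|u_\pi\|_1^2$. So (22) gives
$$\mathbb P_n\Delta_{\hat\pi}^2\le C\{\|\hat u\|_1^2+\hat r(\delta+\xi)+W\}. \tag{31}$$
In particular,
$$\mathbb E\mathbb P_n\Delta_{\hat\pi}^2\le C(\mathbb E\|\hat u\|_1^2+\delta^2). \tag{32}$$
By (1) and Lemma 6(iii), $D\le2\,\mathbb E\mathbb P_n\Delta_{\hat\pi}^2+C/J$.

Let $R_1^2=\mathbb E\mathbb P_n(\theta-h_*)^2$. Then
$$R^2-R_1^2=\mathbb E\mathbb P_n\Delta_{\hat\pi}^2-2\,\mathbb E\mathbb P_n[(\theta-h_*)\Delta_{\hat\pi}].$$
By (24) and Young's inequality, the last term is $O(\mathbb E\hat r^2+\delta^2+d^2/N)$. Therefore
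$$D+|R^2-R_1^2|\le C\big(\mathbb E\|\hat u\|_1^2+\delta^2+d^2/N\big). \tag{33}$$

For $g=(\theta-h_*)^2$, (1) gives $|g|_*\le C$ and $|g|+|\partial_vg|\le C(1+|x|)|\theta-h_*|$. Hence
$$|R_1^2-R_*^2-B|\le C/J,\qquad |B|\le CR_*J^{-1/2}. \tag{34}$$
The first bound is Lemma 6(i). For the second, remove the $x$-derivatives in $\mathsf Bg$ by Gaussian integration by parts given $\theta_i$, and apply Cauchy–Schwarz.

### Part (b)

*Case $R_*^2>\delta$.* By (21), (29) and (30), $\mathbb E\|\hat u\|_1^2\le Cd^2\delta^2$. Then (33) and (34) give
$$|R-R_*|\le\frac{|R^2-R_*^2|}{R_*}\le C\delta+Cd^2\delta^{3/2}\le C\delta .$$

*Case $R_*^2\le\delta$.* By (6), $u_\pi,\ell_\pi\prec r+\delta$. Applying (22) to $\ell_{\hat\pi}$ and using (5),
$$c\hat r^2\le\eta+C(\hat r+\delta)(\delta+\xi)+CW .$$
Thus $\mathbb E\hat r^2\le C\delta^2$. Since $\|\hat u\|_1\le C(\hat r+\delta)$, the triangle inequality and (32) give $|R-R_1|\le C\delta$.

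By (34), $|R_1^2-R_*^2|\le C(R_*\delta+\delta^2)$. If $R_*\ge\delta$, dividing by $R_*$ gives $|R_1-R_*|\le C\delta$. If $R_*<\delta$, both $R_1$ and $R_*$ are at most $C\delta$. This proves (b).

### Part (c)

Let $u^\circ$ be the point of $\mathcal K$ nearest to the array $b$ of Lemma 7. By Proposition 5, $\|u^\circ\|_1\le C\delta$. We claim that
$$\|\hat u\|_1^2\le C(\delta^2+d\,\Omega+d\,\eta). \tag{35}$$
If $\Omega>\delta^2$, this follows from (21) and (30).

Suppose $\Omega\le\delta^2$. Then $\hat r$, $\|u^\circ\|$ and $\xi$ are all at most $C\delta$. Put $\mathcal Q(u)=\langle b,u\rangle-\frac12\|u\|^2$. By (5) and (23), for $u_\pi\in\{\hat u,u^\circ\}$,
$$\mathbb L(\pi)=\mathcal Q(u_\pi)+\langle\zeta,u_\pi\rangle+O(\delta^{9/4}+W).$$
The point $u^\circ$ maximizes $\mathcal Q$ on the convex set $\mathcal K$, and $\hat\pi$ maximizes $\mathbb L$ to within $\eta$. Therefore
$$\tfrac12\|\hat u-u^\circ\|^2\le\mathcal Q(u^\circ)-\mathcal Q(\hat u)\le\langle\zeta,\hat u-u^\circ\rangle+\eta+C(\delta^{9/4}+W).$$
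So $\|\hat u-u^\circ\|^2\le C(\Omega+\eta+\delta^{9/4})$. Since $d\,\delta^{1/4}\le C$, (21) and $\|u^\circ\|_1\le C\delta$ give (35).

By (29) and (35),
$$\mathbb E\|\hat u\|_1^2\le C(d^2/N+\delta^2+d\,\eta).$$
Substituting in (33), and using (34) and $d\le CL_N$, proves (c). ∎

## 7. Proof of Theorem 2

**(i)** The upper bounds are Theorem 1. For the lower bounds we use two families of examples.

First take Gaussian errors. The $\hat v_i$ are then independent of all the $(\theta_i,X_i)$, so they only randomize the estimator. Also $B=0$ and $D=R^2-R_*^2$. In the Gaussian model with priors in $\mathcal P$, every estimator has worst-case squared Hellinger risk at least $cL_n/n$ [CW]. Every estimator also has worst-case excess mean squared error per coordinate at least $cL_n^2/n$ [PW, Theorem 1]. Both losses are convex, so randomization does not help. This gives the terms involving $L_n$.

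Next take $\pi_*=\delta_0$. Then $h_*=0$, $R_*=B=0$ and $D=R^2$. Appendix C.5 of [CDI] proves that, for large $J$, the exact NPMLE satisfies
$$R^2\ge c(1/n+1/J)=c\delta^2$$
under either Gaussian errors or a fixed two-point error law. This gives all the remaining lower bounds except the one for $H^2$.

For that bound, (6) with $R_*=0$ gives $\|\hat u\|_1\le C\hat r$. Hence (31) yields
$$c\delta^2\le R^2\le C\,\mathbb E\hat r^2+C\delta\,(\mathbb E\hat r^2)^{1/2}+C\delta^2/d .$$
Since $d\to\infty$ as $\delta\to0$, we obtain $\mathbb E\hat r^2\ge c\delta^2$ for large $n$ and $J$. Lemma 3 then gives $\mathbb EH^2(\hat\pi)\ge c\delta^2$.

**(ii)** Take $\pi_*=\delta_0$ and $J=n$. Let $z=A\log n$ for a large constant $A$, and let $\rho=(z\sqrt n)^{-p}$. Let $\varepsilon_{ij}$ be symmetric, with $|\varepsilon_{ij}|=z\sqrt n$ with probability $\rho$ and $|\varepsilon_{ij}|=a$ otherwise. For large $n$ we can choose $a\le1$ so that the variance is $1$. Then $\mathbb E|\varepsilon_{ij}|^p\le2$.

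For independent symmetric $Y_j$, Lévy's inequality gives $\Pr(\max_j|Y_j|\ge z)\le2\Pr(|\sum_jY_j|\ge z)$. Therefore
$$\Pr(X_i\ge z)\ge\tfrac14\big(1-(1-\rho)^n\big)\ge cn\rho .$$

The derivative of $\mathbb L$ at $\hat\pi$ in the direction of $\delta_M$ is nonpositive. Hence
$$\sum_i\frac{\phi_{\hat v_i}(X_i-M)}{f_{\hat\pi}(X_i,\hat v_i)}\le n .$$
If $X_i\ge z$, the fitted posterior mass of $[-M,M/2]$ is therefore at most
$$n\,\frac{\phi_{\hat v_i}(X_i-M/2)}{\phi_{\hat v_i}(X_i-M)},$$
which is at most $1/4$ when $A$ is large. In that case $\hat\theta_i\ge M/8$. Since $\theta_i=0$ and $R_*=0$,
$$(R-R_*)^2\ge cn\rho\ge c_p\,n^{1-p/2}/\log^pn .\qquad∎$$
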